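\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nef}{Nef}

\title{On blowing up finite quotients of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14C20, 14G17}
\keywords{Toric varieties, Cox rings, positive characteristic}

\begin{document}

\begin{abstract}
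We determine, over every field, the complete toric varieties of dimension
at least two all of whose finite toric quotients have a finitely generated
Cox ring after blowing up a general point. They are exactly the minimal toric
surfaces of Picard rank two. For the proof we construct, in every
characteristic, fake weighted projective planes and quotients of
$(\PP^1)^3$ whose blow-up is not a Mori dream space.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\PP$ be a complete toric variety over a field $\KK$ and let $e$ be the
identity of its torus $T$. Finite generation of the Cox ring of $\Bl_e\PP$
depends on the rays of the fan, seen as a configuration in a rational vector
space, and on the lattice. Enlarging the lattice amounts to dividing $\PP$ by
a finite subgroup scheme $G\subseteq T$. The quotients of $\PP^2$ are the fake
weighted projective planes, and in characteristic zero finite generation fails
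for many of them~\cite{gnw,gk,ggk}. For the quotients of $\PP^1\times\PP^1$,
which are the minimal toric surfaces of Picard rank two, Laface and Ugaglia
proved that it always holds~\cite{lu}, and later that generators of
multiplicity at most one suffice~\cite{lu2}. We show that no other
configuration of rays has this property, whatever the dimension and the
characteristic.

\begin{introthm}\label{thm:main}
Let $\PP$ be a complete toric variety of dimension at least two over an
arbitrary field. The following are equivalent:
\begin{enumerate}
\item the Cox ring of $\Bl_e(\PP/G)$ is finitely generated for every finite
subgroup scheme $G\subseteq T$;
\item $\PP$ is a minimal toric surface of Picard rank two, that is, a surface
whose fan has four rays, spanned by vectors $\pm v_1,\pm v_2$.
\end{enumerate}
\end{introthm}

The implication (ii) $\Rightarrow$ (i) is the theorem of Laface and Ugaglia.
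The converse is reduced to two families of examples.

\begin{introthm}\label{thm:ex}
Let $q\geq 3$ be an integer such that
\begin{equation}\tag{$*$}\label{eq:q}
 q\,(q-2)\,(q^3-4q^2+2q-4)\neq 0\quad\text{in }\KK .
\end{equation}
The Cox ring of $\Bl_e\PP$ is not finitely generated if $\PP$ is
\begin{enumerate}
\item the fake weighted projective plane with rays spanned by
\[ (2q-1,q),\quad (-2q-1,q),\quad (1,-q); \]
\item the quotient of $(\PP^1)^3$ with rays spanned by
\[ \pm(2q-1,q,0),\quad \pm(-2q-1,q,0),\quad \pm(1,-q,2q^2). \]
\end{enumerate}
\end{introthm}

Over any field infinitely many $q$ satisfy~\eqref{eq:q}: all $q\geq 3$ in
characteristic $0$, the odd ones in characteristic $2$, and those congruent
to $4$ modulo $p$ in odd characteristic $p$.

Positive characteristic is the delicate case. There the blow-up of a fake
weighted projective plane is a Mori dream space as soon as it contains a
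curve of negative self-intersection other than the exceptional
one~\cite{cu}, and it is noted in~\cite{ggk} that no example of non-finite
generation was known. Kurano~\cite{ku} has since given one, containing a
one-parameter subgroup whose strict transform has self-intersection zero. Its
Cox ring is finitely generated precisely in characteristics $2$ and $3$. Our
planes contain a curve of the same kind, and we know of no earlier example
in these two characteristics. Toric surfaces of higher Picard rank are
treated in~\cite{cltu}, and nef line bundles which are not semiample on
surfaces over finite fields go back to Totaro~\cite{to}. In characteristic
zero, Gonz\'alez and Karu constructed toric threefolds whose blow-up is not a
Mori dream space~\cite{gk2}. Our results do not decide finite generation for
each individual toric variety. In particular the class groups of our planes
have torsion, and we say nothing about open cases such as $\PP(9,10,13)$.

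The strategy is as follows. For the planes we must show that no multiple of
a certain curve moves. In characteristic zero this is detected by a first
order obstruction, as in~\cite{gk}, but in characteristic $p$ that
obstruction vanishes on multiples divisible by $p$. We therefore take a
function with poles only on the curve, assume that it is not a $p$-th power,
and study the polar order of its differential. This reduces all multiples at
once to two obstructions in the sense of Ueda theory~\cite{ne}, and they are
the last two factors in~\eqref{eq:q}. For the threefolds we place the
triangle of such a plane at a vertex of a parallelepiped, and obtain a
section ring which needs a new generator in every large degree.

Section~\ref{sec:pre} collects some operations which preserve finite
generation. Section~\ref{sec:surf} deals with minimal toric surfaces and
proves Theorem~\ref{thm:ex}(i). Theorem~\ref{thm:ex}(ii) is proved in
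Section~\ref{sec:three}, and Theorem~\ref{thm:main} in
Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:pre}

Let $N$ be a lattice with dual $M$, and let $T=\operatorname{Spec}\KK[M]$.
For $f\in\KK[M]$ we write $\ord_e f$ for its order of vanishing at $e$. For
$v\in N$ we write $v(f)$ for the minimum of $v$ on the support of $f$.

\begin{definition}
Given a finite set $V\subseteq N$ of primitive vectors, let $A(V,N)$ be the
$\KK$-algebra graded by $\ZZ^V\times\ZZ$ whose piece of degree $(a,m)$ is
\[
 \{f\in\KK[M]\,:\, v(f)\geq -a_v \text{ for all } v\in V,
 \text{ and } \ord_e f\geq m\}.
\]
\end{definition}

Suppose that $V$ is the set of primitive ray generators of a complete toric
variety $\PP$ of dimension at least two. Then the above piece is
$H^0(\Bl_e\PP,\sum a_vD_v-mE)$, where the $D_v$ are the invariant prime
divisors and $E$ is the exceptional divisor. The Cox ring is obtained from
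$A(V,N)$ by setting equal to $1$ the homogeneous units given by the characters
of $T$. Hence one of the two rings is finitely generated if and only if the
other is. Finite generation is insensitive to field extensions, so from now
on $\KK$ is algebraically closed.

\begin{lemma}\label{lem:red}
Assume that $A(V,N)$ is finitely generated.
\begin{enumerate}
\item If $V_0\subseteq V$ is contained in a direct summand $N_0$ of $N$, then
$A(V_0,N_0)$ is finitely generated.
\item Let $P\subseteq M_\QQ$ be a full-dimensional lattice polytope whose
primitive inner facet normals belong to $V$, and let $S_{n,m}(P)$ be the
space of Laurent polynomials $f$ supported in $nP$ with $\ord_ef\geq m$. Then
$\bigoplus_{n,m\geq0}S_{n,m}(P)$ is finitely generated, and so is
$\bigoplus_{d\geq0}S_{dn,dm}(P)$ for all $n,m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting to the subtorus $T_0$ defined by $N_0$, and forgetting the degrees
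$a_v$ with $v\notin V_0$, gives a homomorphism $A(V,N)\to A(V_0,N_0)$. It is
surjective, as one sees by pulling back along a retraction $T\to T_0$. This
proves (i). The rings in (ii) are the parts of $A(V,N)$ whose degrees lie in a
finitely generated submonoid. They are finitely generated by Gordan's lemma.
\end{proof}

A \emph{positive circuit} is a minimal linearly dependent set of vectors
satisfying a relation with positive coefficients. The next lemma raises the
dimension of a positive circuit; compare~\cite{he}.

\begin{lemma}\label{lem:susp}
Let $V\subseteq\ZZ^d$ be a positive circuit of $d+1$ primitive vectors, and put
\[
 V':=\{(v,-1):v\in V\}\cup\{(0,1)\}\subseteq\ZZ^{d+1}.
\]
Then $V'$ is a positive circuit. If $A(V',\ZZ^{d+1})$ is finitely generated,
so is $A(V,\ZZ^d)$.
\end{lemma}

\begin{proof}
The $d+2$ vectors of $V'$ span $\QQ^{d+1}$ and satisfy a positive relation, so
they form a positive circuit. Let $f=\sum_k z^kf_k$ have degree $(a,b,m)$,
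where $z$ is the last coordinate and $b$ corresponds to $(0,1)$. If
$f_k\neq0$, then $k\geq-b$ and $v(f_k)\geq k-a_v\geq-a_v-b$. Thus $f|_{z=1}$
defines an element of degree $((a_v+b)_v,m)$ in $A(V,\ZZ^d)$. This gives a
ring homomorphism, and the elements with $b=0$ which do not involve $z$
already map onto $A(V,\ZZ^d)$.
\end{proof}

\section{Minimal toric surfaces}\label{sec:surf}

\subsection{Picard rank two}
The following is~\cite[Thm.~1]{lu}. Since we need it over any field, we
recall the argument in a form which is independent of the characteristic.

\begin{proposition}[Laface--Ugaglia]\label{prop:lu}
If $\PP$ is a minimal toric surface of Picard rank two, then $X=\Bl_e\PP$ has
a finitely generated Cox ring.
\end{proposition}

\begin{proof}
The lattice computation in~\cite[Constr.~4.1, Rem.~4.3]{lu} provides strict
transforms $C_0,\dots,C_n$ of one-parameter subgroups, with distinct classes,
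such that $C_i\cdot C_{i+1}=0$ and such that $C_0+E$ and $C_n+E$ are fibers of
the two rulings. (For $\PP^1\times\PP^1$ take $n=1$.) Let $C_{-1}$ and
$C_{n+1}$ be general fibers of the respective rulings. As $C_i\cdot E=1$ for
$0\le i\le n$, the Hodge index theorem shows that one of $C_i,C_{i+1}$ is a
negative curve whenever $0\le i<n$.

Order the negative curves among $E,C_0,\dots,C_n$ cyclically. We claim that
any two neighbors are orthogonal to a non-zero semiample class. We use
Zariski's theorems~\cite{za} that an irreducible curve of positive
self-intersection is semiample, and that so is a linear system without fixed
components. For the pairs $E,C_0$ and $C_n,E$ take $C_{-1}$ and $C_{n+1}$.
For a pair $C_{i-1},C_{i+1}$ take $C_i$: either $C_i^2>0$, or $C_i$ lies in the
plane $C_i^\perp$ and is then a non-negative combination of $C_{i-1}$ and
$C_{i+1}$. For a pair $C_i,C_{i+1}$ choose $\lambda,\mu\geq0$ so that
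$C_{i-1}+\lambda C_{i+1}$ and $C_{i+2}+\mu C_i$ are orthogonal to both curves.
These two divisors have proportional classes and no common component. The
claim follows.

A plane cannot contain the classes of three negative curves. So each curve
in our list cuts out a facet of the three-dimensional cone $\Nef(X)$, spanned
by two of the above semiample classes. These facets form a cycle, hence there
are no others. Every section is therefore a product of equations of curves in
the list and of a section of a nef divisor. The sections of nef divisors form
a finitely generated ring by~\cite[Lem.~2.8]{hk}.
\end{proof}

\subsection{Picard rank one}
Fix $q\geq3$ satisfying~\eqref{eq:q}. Put $s:=1/q$ and $w:=2q$, and let
$\Delta$ be the triangle with vertices
\[
 (0,0),\qquad(-q,2q-1),\qquad(q,2q+1).
\]
Its inner normals are the vectors of Theorem~\ref{thm:ex}(i), and $n\Delta$
consists of the points $(i,j)$ with
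\begin{equation}\label{eq:tri}
 si+2|i|\ \leq\ j\ \leq\ si+wn .
\end{equation}
We write $\mm:=\langle x-1,y-1\rangle\subseteq\KK[x^{\pm1},y^{\pm1}]$.

\begin{lemma}\label{lem:jets}
Let $W$ be the space of Laurent polynomials supported in a given lattice
translate of $n\Delta$ or of $-n\Delta$.
\begin{enumerate}
\item Every non-zero $f\in W$ satisfies $\ord_ef\leq wn$.
\item If $n\geq1$, then $W\to\KK[x^{\pm1},y^{\pm1}]/\mm^{wn-1}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to consider $n\Delta$. Its vertical chord at abscissa $i$ has
length $wn-2|i|$. Write $f=(y-1)^bf'$ with $f'(x,1)\neq0$. Only powers $x^i$
with $2|i|\leq wn-b$ can occur in $f$. So $f'(x,1)$ vanishes to order at most
$wn-b$ at $x=1$, which gives (i).

If $2|i|\leq wn-b-1$, the chord at $i$ contains at least $b+1$ lattice points,
so $W$ contains $x^iy^j(y-1)^b$ for some $j$. There are at least $wn-b-1$
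consecutive such $i$, and the corresponding $x^i$ span
$\KK[x^{\pm1}]/(x-1)^{wn-b-1}$. Filtering by powers of $y-1$ we get (ii).
\end{proof}

The next statement is the heart of the paper.

\begin{proposition}\label{prop:rigid}
If $f$ is supported in $n\Delta$ and $\ord_ef\geq wn$, then $f$ is a scalar
multiple of $(y-1)^{wn}$.
\end{proposition}

\begin{proof}
Substitute $x=u\zeta$ and $y=\zeta^{-q}$, and put $t:=\zeta^q-1$. Since
$q\neq0$ in $\KK$, this substitution is \'etale and $t$ is a local parameter at
$\zeta=1$. For a lattice point $(i,j)$ of $n\Delta$ we have
$y^{-wn}x^iy^j=u^i\zeta^c$ with $c=i+q(wn-j)$, and $0\leq c\leq q(wn-2|i|)$
by~\eqref{eq:tri}. Hence $g:=f/(y-1)^{wn}=y^{-wn}f/t^{wn}$ is a finite sum
\[
 g=\sum_i u^i\,t^{-2|i|}\,h_i(\zeta)
\]
with the following properties.
\begin{itemize}
\item[(a)] The rational function $h_i$ on $\PP^1$ has poles only at the $q$-th
roots of unity, and $h_i(\omega\zeta)=\omega^ih_i(\zeta)$ for each such root
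$\omega$.
\item[(b)] The order of $g$ at the point $(u,\zeta)=(1,1)$ is non-negative.
Equivalently, in the expansion $g=\sum_rt^rG_r(u)$ at $\zeta=1$, the Laurent
polynomial $G_r$ is divisible by $(u-1)^{-r}$ for $r\leq0$.
\end{itemize}
We show that any such sum $g$ is constant. Two consequences of (a) will be
used repeatedly. If $h_i$ is regular at $\zeta=1$, then it is regular on
$\PP^1$, hence constant, and it is zero unless $q\mid i$. Likewise, if $dh_i$
is regular at $\zeta=1$, then $dh_i=0$.

Suppose that $g$ is not constant. In characteristic $p>0$, if $g$ is a $p$-th
power then its $p$-th root again satisfies (a) and (b). So we may assume that
$dg\neq0$. Call a monomial $t^ru^i$ \emph{closed} if its differential
vanishes, that is, if $r=i=0$ in $\KK$. Let $\ell$ be the largest value of
$|i|$ among the non-closed monomials $t^ru^i$ occurring in the expansion of
$g$.

\smallskip
\emph{Step 1: the shape of the expansion.}
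For $r\leq0$ use (b) to write
\[
 t^rG_r=\sum_ac_a\,t^ru^a(u-1)^{-r}.
\]
The summands with $r=a=0$ in $\KK$ consist of closed monomials. Among the other
non-zero summands, the one with least $a$ contributes the non-closed monomial
$t^ru^a$, and the one with greatest $a$ contributes the non-closed monomial
$t^ru^{a-r}$. Neither can cancel, so $-\ell\leq a\leq\ell+r$ for all these
summands. Thus, up to closed monomials,
\begin{equation}\label{eq:shape}
 t^rG_r=t^r\,u^{-\ell}(u-1)^{-r}\,Q_{2\ell+r}(u)\qquad(r\leq0),
\end{equation}
where $Q_j$ is a polynomial of degree at most $j$, and $Q_j=0$ for $j<0$. In
particular every non-closed monomial $t^ru^i$ of $g$ has $r\geq-2\ell$.

\smallskip
\emph{Step 2: the coefficients of $u^{\pm\ell}$.}
Suppose that $\ell=0$ in $\KK$. By Step~1, all exponents in the polar part of
$h_{\pm\ell}$ at $\zeta=1$ vanish in $\KK$. Then $dh_{\pm\ell}$ is regular
there, so it is zero, and $u^{\pm\ell}t^{-2\ell}h_{\pm\ell}$ contains only
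closed monomials. This contradicts the choice of $\ell$.

Hence $\ell\neq0$ in $\KK$, and no monomial $t^ru^{\pm\ell}$ is closed. So
$h_\ell$ and $h_{-\ell}$ are regular at $\zeta=1$, hence constant, and
by~\eqref{eq:shape} both equal $Q_0$. They are not both zero, so $q\mid\ell$.
In particular $\ell\geq3$, and~\eqref{eq:shape} defines $Q_0,\dots,Q_4$. We
normalize $Q_0=1$. As $h_{\pm\ell}$ are constant, $Q_j$ has no term of degree
$0$ or $j$ for $1\leq j\leq4$. We can therefore write
\[
 Q_1=0,\quad Q_2=\alpha u,\quad Q_3=\beta_1u+\beta_2u^2,\quad
 Q_4=\gamma_1u+\gamma_2u^2+\gamma_3u^3 .
\]

\smallskip
\emph{Step 3: the coefficients of $u^{\pm(\ell-1)}$.}
For $k=1,2$ let $A_k:=t^{2k}h_{\ell-k}$ and $B_k:=t^{2k}h_{k-\ell}$. These are
the coefficients of $u^{\ell-k}$ and $u^{k-\ell}$ in $t^{2\ell}g$.
From~\eqref{eq:shape} we read
\begin{equation}\label{eq:first}
\begin{aligned}
 A_1&=-2\ell+\alpha t^2+\beta_2t^3+\gamma_3t^4+O(t^5),\\
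 B_1&=-2\ell+\alpha t^2-\beta_1t^3+\gamma_1t^4+O(t^5),
\end{aligned}
\end{equation}
with one proviso due to closed monomials: if $\ell=1$ in $\KK$, these formulas
hold only up to terms $t^j$, with $j\in\ZZ$, such that $j=2$ in $\KK$.

For $\theta\in\frac1q\ZZ$ the function $\zeta^{q\theta}$ expands as the
binomial series $(1+t)^\theta$, whose coefficients lie in $\ZZ[1/q]$. Put
\[
 \varphi_\theta:=(1+t)^\theta(1-\theta t)
 =1-\sum_{j\geq2}(j-1)\binom{\theta+1}{j}t^j .
\]
Since $q\mid\ell$, the two functions
\begin{equation}\label{eq:diff}
 (A_1+2\ell\varphi_{1-s})/t^2,\qquad (B_1+2\ell\varphi_s)/t^2
\end{equation}
satisfy (a), with $i=-1$ and $i=1$ respectively.

Suppose that $\ell\neq1$ in $\KK$. As $\ell\neq0$ in $\KK$, the characteristic
is not $2$. By~\eqref{eq:first} the functions~\eqref{eq:diff} are regular at
$\zeta=1$, so they vanish. Comparing the coefficients of $t^2$ gives
\[
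 2\ell\binom{2-s}{2}=\alpha=2\ell\binom{1+s}{2},
\]
that is $2\ell(1-2s)=0$. This is impossible, because $q\neq2$ in $\KK$.

Hence $\ell=1$ in $\KK$. By~\eqref{eq:first}, all exponents in the polar parts
of the functions~\eqref{eq:diff} vanish in $\KK$, so their differentials are
zero. Therefore the coefficients of $t^j$ in $A_1$ and $B_1$ agree with those
in $-2\varphi_{1-s}$ and $-2\varphi_s$ whenever $j\neq2$ in $\KK$. Taking $j=3$
we obtain
\[
 \beta:=\beta_1+\beta_2=4\binom{2-s}{3}-4\binom{1+s}{3}.
\]
If the characteristic is not $2$ we may also take $j=4$, and we get
$\gamma_3=6\binom{2-s}{4}=6\binom{1+s}{4}=\gamma_1$. So $2\gamma_1=2\gamma_3$
in every characteristic. Put $\gamma:=\gamma_2+2\gamma_1=\gamma_2+2\gamma_3$.

\smallskip
\emph{Step 4: the coefficients of $u^{\pm(\ell-2)}$.}
Now $\ell-2=-1$ in $\KK$, so closed monomials do not contribute to $A_2$ and
$B_2$. Modulo $t^5$, formula~\eqref{eq:shape} gives
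\begin{align*}
 A_2&=\ell(2\ell-1)-(2\ell-2)\alpha t^2+(\beta_1-(2\ell-3)\beta_2)t^3
      +(\gamma_2-(2\ell-4)\gamma_3)t^4,\\
 B_2&=\ell(2\ell-1)-(2\ell-2)\alpha t^2-(\beta_2-(2\ell-3)\beta_1)t^3
      +(\gamma_2-(2\ell-4)\gamma_1)t^4.
\end{align*}
Since $\ell=1$ in $\KK$, this means
\[
 A_2=1+\beta t^3+\gamma t^4+O(t^5),\qquad
 B_2=1-\beta t^3+\gamma t^4+O(t^5).
\]
By (a), both are polynomials in $\zeta$ of degree at most $4q$, with exponents
congruent modulo $q$ to $q-2$ and to $2$ respectively. As $q\geq3$, it follows
that $(1+t)^{2s-1}A_2$ and $(1+t)^{-2s}B_2$ are polynomials in $t$ of degree at
most $3$. Their coefficients of $t^4$ vanish, so
\[
 \gamma+(2s-1)\beta+\binom{2s-1}{4}=0,\qquad
 \gamma+2s\beta+\binom{-2s}{4}=0 .
\]
Subtracting, and inserting the value of $\beta$, we find
\[
 0=\beta+\binom{-2s}{4}-\binom{2s-1}{4}=4s^3-2s^2+4s-1
  =-\frac{q^3-4q^2+2q-4}{q^3}
\]
in $\KK$. This contradicts~\eqref{eq:q}.
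\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(i)]
Otherwise, by Lemma~\ref{lem:red}(ii), the ring
$\bigoplus_{n,m\geq0}S_{n,m}(\Delta)$ has finitely many homogeneous
generators, all with $n>0$. Call $wn-m$ the \emph{defect} of the degree
$(n,m)$. By Lemma~\ref{lem:jets}(i) the generators have non-negative defect,
and by Proposition~\ref{prop:rigid} those of defect zero are divisible by
$y-1$. So if $S_{n,m}(\Delta)$ contains a Laurent polynomial not divisible by
$y-1$, then $(n,m)$ is a sum of degrees of generators of positive defect.
Hence $n\leq c\,(wn-m)$ for a constant $c$.

On the other hand, for every $n\geq1$ Lemma~\ref{lem:jets}(ii) gives an element
of $S_{n,wn-2}(\Delta)$ congruent to $(x-1)^{wn-2}$ modulo $\mm^{wn-1}$. It has
defect $2$ and is not divisible by $y-1$. This is a contradiction for large
$n$.
\end{proof}

\begin{example}
The lattice ideal of the plane in Theorem~\ref{thm:ex}(i) is generated by the
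$2\times2$ minors of
\[
 \begin{pmatrix}
 x_1^{2q-1}&x_2^{q}&x_3^{q-1}\\
 x_2^{q+1}&x_3&x_1^{q}
 \end{pmatrix},
\]
and the Cox ring of the blow-up is its extended symbolic Rees algebra. Taking
$q=4$, the symbolic Rees algebra of
\[
 \langle x_1^{11}-x_2^5x_3^3,\ x_2^9-x_1^7x_3,\ x_3^4-x_1^4x_2^4\rangle
\]
is not Noetherian over any field of characteristic different from $2$. Taking
$q=3$, the same holds in characteristic $2$ for
\[
 \langle x_1^{8}-x_2^4x_3^2,\ x_2^7-x_1^5x_3,\ x_3^3-x_1^3x_2^3\rangle .
\]
\end{example}

\section{Toric threefolds}\label{sec:three}

We keep $q$, $w$, $\Delta$ and $\mm$ as above. Let
$\Pi:=\sum_{i=1}^3[0,1]\,b_i$ be the parallelepiped spanned by the vertices
\[
 b_1=(0,0,1),\qquad b_2=(-q,2q-1,1),\qquad b_3=(q,2q+1,1)
\]
of $\Delta\times\{1\}$. Its facet normals are the vectors of
Theorem~\ref{thm:ex}(ii). For $d\geq1$ and $0\leq k\leq12d$, denote by
$\Pi_{d,k}\subseteq\QQ^2$ the slice of $4d\Pi$ at height $k$.

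\begin{lemma}\label{lem:slice}
Let $k$ and $\rho$ be integers.
\begin{enumerate}
\item The slice $\Pi_{d,k}$ is contained in $k\Delta$, and in a lattice
translate of $-(12d-k)\Delta$.
\item If $0\leq\rho\leq3d$ and $\rho\leq k\leq12d-\rho$, then $\Pi_{d,k}$
contains a lattice translate of $\rho\Delta$ or of $-\rho\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polytope $4d\Pi$ lies in the cone over $\Delta\times\{1\}$, and its central
symmetry exchanges the heights $k$ and $12d-k$. This gives (i), and allows us
to assume $k\leq6d$ in (ii). Then $k-\rho\leq3(4d-\rho)$, so there are integers
$0\leq c_i\leq4d-\rho$ with $c_1+c_2+c_3=k-\rho$. The triangle
$\sum c_ib_i+\rho(\Delta\times\{1\})$ lies in $4d\Pi$ at height $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(ii)]
By Lemma~\ref{lem:red}(ii) it suffices to show that the ring
\[
 R:=\bigoplus_{d\geq0}R_d,\qquad R_d:=S_{4d,\,(w+10)d}(\Pi),
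\]
is not finitely generated. Write Laurent polynomials as
$f=\sum_kz^kf_k(x,y)$, and consider the valuation
\[
 \nu(f):=\min_k\,(k+\ord_{y=1}f_k).
\]
We prove that $\nu\geq d+1$ on $R_d$ for all $d\geq1$, and that equality is
attained for all $d\geq w$. A sum of products of elements of lower positive
degree then has $\nu\geq d+2$, so $R$ needs a generator in every degree
$d\geq w$.

Put $m:=(w+10)d$, and expand $f$ as a power series in $x-1$ and $y-1$ with
coefficients in $\KK[z^{\pm1}]$. The condition $\ord_ef\geq m$ says that the
coefficient of each monomial of degree $r<m$ is divisible by $(z-1)^{m-r}$.

\smallskip
\emph{The lower bound.}
Let $0\neq f\in R_d$ and let $j:=\min_k\ord_ef_k$. We claim that $j\geq wd$.
This is clear if $j\geq m$. Otherwise some monomial of degree $j$ has a
non-zero coefficient, which is divisible by $(z-1)^{m-j}$. By
Lemmas~\ref{lem:jets}(i) and~\ref{lem:slice}(i), $f_k\neq0$ implies
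$j/w\leq k\leq12d-j/w$. Hence
\[
 12d-2j/w\geq(w+10)d-j,
\]
which is the claim. It follows that $f_k=0$ for $k<d$. Moreover $f_d$ is
supported in $d\Delta$ and has order at least $wd$ at $e$, so it is divisible
by $y-1$ by Proposition~\ref{prop:rigid}. Thus $\nu(f)\geq d+1$.

\smallskip
\emph{The bound is attained.}
Let $d\geq w$ and now put $j:=w(d+1)-2$, so that $0<m-j\leq10d-4$. For
$j\leq r<m$ put $\rho(r):=\lceil(r+2)/w\rceil$. Since $w\geq6$, we have
$\rho(r)\leq m/w+1\leq3d$. Let $I_r$ be the set of integers $k$ with
$\rho(r)\leq k\leq12d-\rho(r)$. Then $I_j=\{d+1,\dots,11d-1\}$, and
\begin{equation}\label{eq:count}
 |I_r|=10d-1-2\left\lceil\frac{r-j}{w}\right\rceil
 \geq10d-2-(r-j)>m-r .
\end{equation}
By Lemmas~\ref{lem:jets}(ii) and~\ref{lem:slice}(ii), for $k\in I_r$ every
class modulo $\mm^{r+1}$ is represented by a Laurent polynomial supported in
$\Pi_{d,k}$.

By~\eqref{eq:count} for $r=j$, we can choose $f$ supported in $4d\Pi$ with
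\[
 f\equiv z^{d+1}(z-1)^{m-j}(x-1)^j\pmod{\mm^{j+1}}.
\]
We correct $f$ successively for $r=j+1,\dots,m-1$. At step $r$ we can add to
the coefficient of each monomial of degree $r$ any combination of the $z^k$
with $k\in I_r$, without changing the coefficients in lower degrees and without
leaving $4d\Pi$. By~\eqref{eq:count} these powers span
$\KK[z^{\pm1}]/(z-1)^{m-r}$. So we can make all coefficients in degree $r$
divisible by $(z-1)^{m-r}$. At the end $f\in R_d$, and still
$f_{d+1}\equiv\pm(x-1)^j$ modulo $\mm^{j+1}$. Hence $f_{d+1}$ is not divisible
by $y-1$, and $\nu(f)=d+1$.
\end{proof}

\section{The classification}\label{sec:class}

It remains to see that every other complete fan contains one of the
configurations of rays considered so far.

\begin{lemma}\label{lem:circ}
Let $V$ be the set of primitive ray generators of a complete fan in
$N_\QQ\cong\QQ^n$. Either $V$ contains a positive circuit with at least three
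elements, or $V=\{\pm v_1,\dots,\pm v_n\}$ for a basis $v_1,\dots,v_n$ of
$N_\QQ$.
\end{lemma}

\begin{proof}
Let $v\in V$. By Carath\'eodory's theorem, $-v$ is a positive combination of
linearly independent elements of $V$, and together with $v$ they form a
positive circuit. Assume that all positive circuits in $V$ have two elements.
Then $V=-V$. Choose one vector from each pair $\pm v$. If the chosen vectors
were dependent, a minimal dependent subset would have at least three elements,
and changing signs would turn it into a positive circuit. So they form a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quotients $\PP/G$ are the toric varieties given by the fan of $\PP$ and by
a lattice $N'\subseteq N_\QQ$ containing $N$. Condition (ii) does not depend on
the lattice, so it implies (i) by Proposition~\ref{prop:lu}.

Assume that (ii) fails. By Lemma~\ref{lem:circ} the set of primitive ray
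generators of $\PP$ has a subset $W$ of one of two kinds: a positive circuit
with $d+1\geq3$ elements, or a set $\{\pm v_1,\pm v_2,\pm v_3\}$ spanning a
space of dimension $d=3$.

Choose $q$ satisfying~\eqref{eq:q}. There is a set $V_0\subseteq\ZZ^d$ of the
same kind as $W$ such that $A(V_0,\ZZ^d)$ is not finitely generated. For the
first kind this follows from Theorem~\ref{thm:ex}(i) and $d-2$ applications of
Lemma~\ref{lem:susp}. For the second it is Theorem~\ref{thm:ex}(ii).

In both cases there is a linear isomorphism $\phi$ from $\QQ^d$ onto the span
of $W$ which maps the rays of $V_0$ onto the rays of $W$. For circuits, it is
enough to rescale the vectors on both sides so that their sum is zero. Choose a
full lattice $N'\subseteq N_\QQ$ having $\phi(\ZZ^d)$ as a direct summand. After
dividing $\phi$ and $N'$ by a positive integer, we may assume that
$N\subseteq N'$. Let $\PP/G$ be the corresponding quotient. Its primitive ray
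generators include $\phi(V_0)$. By Lemma~\ref{lem:red}(i), the Cox ring of
$\Bl_e(\PP/G)$ is not finitely generated.
\end{proof}

\end{document}
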